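\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\fG}{\mathfrak G}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\K}{\langle k\rangle}
\newcommand{\D}{\langle D\rangle}
\newcommand{\nae}{\nabla_{\varepsilon}}
\newcommand{\curl}{\operatorname{curl}_{\varepsilon}}
\newcommand{\Rea}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A direct proof of the hydrostatic limit]{A direct energy proof of the hydrostatic limit for convex Gevrey flows in a thin domain}
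\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wang, Wang and Zhang on the convergence, at rate $\e^2$, of Navier--Stokes flows in a thin strip to convex hydrostatic flows of Gevrey class $9/8$ in $x$. We cut off the vorticity in a frequency-dependent layer along the walls, and need neither a boundary condition for the vorticity nor a boundary layer corrector.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a viscous incompressible fluid in the strip $\T\times(0,\e)$, $0<\e\le1$, with viscosity equal to the square of the width:
\begin{equation}\label{eq:NS}
\pa_tU+U\cdot\nabla U-\e^2\Delta U+\nabla P=\big(f(t,x,y/\e),0\big),\quad
\operatorname{div}U=0,\quad U|_{y=0,\e}=0.
\end{equation}
All functions, pressures included, are $2\pi$-periodic in $x$. The role of the given force $f$ is explained in Remark \ref{rem:force}. Write $U=(u^\e,\e v^\e)(t,x,y/\e)$, $P=p^\e(t,x,y/\e)$ and $\Delta_\e=\e^2\pa_x^2+\pa_y^2$. On $\cS=\T\times(0,1)$ we obtain the anisotropic system
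\begin{equation}\label{eq:ANS}
\left\{
\begin{aligned}
&\pa_tu^\e+u^\e\pa_xu^\e+v^\e\pa_yu^\e-\Delta_\e u^\e+\pa_xp^\e=f,\\
&\e^2(\pa_tv^\e+u^\e\pa_xv^\e+v^\e\pa_yv^\e-\Delta_\e v^\e)+\pa_yp^\e=0,\\
&\pa_xu^\e+\pa_yv^\e=0,\quad (u^\e,v^\e)|_{y=0,1}=0,\quad (u^\e,v^\e)|_{t=0}=(u_0,v_0).
\end{aligned}
\right.
\end{equation}
Its formal limit is the hydrostatic Navier--Stokes/Prandtl system
\begin{equation}\label{eq:HNS}
\left\{
\begin{aligned}
&\pa_tu^p+u^p\pa_xu^p+v^p\pa_yu^p-\pa_y^2u^p+\pa_xp^p=f,\qquad \pa_yp^p=0,\\
&\pa_xu^p+\pa_yv^p=0,\quad (u^p,v^p)|_{y=0,1}=0,\quad (u^p,v^p)|_{t=0}=(u_0,v_0).
\end{aligned}
\right.
\end{equation}
Our aim is to pass from \eqref{eq:ANS} to \eqref{eq:HNS} by energy estimates alone.

\smallskip

The vertical velocity costs one derivative in $x$, and without a structural assumption \eqref{eq:HNS} is linearly ill-posed in Sobolev spaces \cite{Ren}. For small analytic data, the limit was established by Paicu, Zhang and Zhang \cite{PZZ}. For convex data, G\'erard-Varet, Masmoudi and Vicol \cite{GMV} studied \eqref{eq:HNS} in the Gevrey class $9/8$, and Wang, Wang and Zhang \cite{WWZ} proved convergence in that class. The proof in \cite{WWZ} derives a nonlocal boundary condition for the vorticity, lifts its worst part by a heat equation, estimates the lift by a Fourier transform in time, and treats the frequencies above $\e^{-2/(2-\sigma)}$ separately, where $1/\sigma$ is the Gevrey index. Wang and Wang \cite{WW} later reached the class $3/2$, using a higher order approximate solution and the chain of boundary correctors of \cite{GMM2}. See \cite{GIM} for the linearization of \eqref{eq:HNS} at a shear flow in that class.

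\smallskip

Let $\K=1+|k|$, let $\D$ be the corresponding Fourier multiplier in $x$, and put
\[
\|\psi\|_{X^r_{\sigma,\tau}}=\big\|\D^re^{\tau\D^\sigma}\psi\big\|_{L^2(\cS)}.
\]
The data in \cite{WWZ} are subject to the compatibility conditions
\begin{equation}\label{ass:com}
\begin{gathered}
\pa_xu_0+\pa_yv_0=0,\qquad (u_0,v_0)|_{y=0,1}=0,\\
\pa_y^2u_0|_{y=0,1}=\int_0^1(\pa_y^2u_0-\pa_xu_0^2)\,dy-\int_\cS\pa_y^2u_0,
\end{gathered}
\end{equation}
and to the convexity and regularity conditions
\begin{equation}\label{ass:data}
\inf_\cS\pa_y^2u_0>0,\qquad
\|\pa_yu_0\|_{X^{N_0}_{\sigma,\tau_0}}+\|\pa_y^3u_0\|_{X^{N_0-4}_{\sigma,\tau_0}}<\infty.
\end{equation}
The limit flow is taken there from the main theorem of \cite{GMV}, which gives the following.

\begin{theorem}[\cite{GMV}]\label{thm:HNS}
Let $f=0$ and assume \eqref{ass:com}--\eqref{ass:data} with $\sigma\in[\frac89,1]$, $\tau_0>0$ and $N_0\ge10$. Then, for some $T,\tau_1,\delta_0>0$, system \eqref{eq:HNS} has a unique solution on $[0,T]$ with
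\begin{equation}\label{ass:up}
\sup_{[0,T]}\big(\|\pa_yu^p\|_{X^0_{\sigma,\tau_1}}+\|\pa_y^3u^p\|_{X^0_{\sigma,\tau_1}}\big)<\infty,
\qquad \pa_y^2u^p\ge\delta_0.
\end{equation}
\end{theorem}

This statement only identifies the flow to which \cite{WWZ} refers, and nothing from its proof is used below. Our result applies to every solution that satisfies \eqref{ass:up}.

\begin{theorem}\label{thm:limit}
Let $\sigma\in(\frac78,1]$ and $T,\tau_1,\delta_0>0$, and assume $\sup_{[0,T]}\|(f,\pa_y^2f)\|_{X^0_{\sigma,\tau_1}}<\infty$. Let $(u^p,v^p)$ be a solution of \eqref{eq:HNS} satisfying \eqref{ass:up}. Then for each $\e\in(0,1]$ system \eqref{eq:ANS} has a unique solution in $C([0,T];H^1_0)\cap L^2(0,T;H^2)$, and
\[
\sup_{[0,T]}\|(u^\e-u^p,\e v^\e-\e v^p)\|_{L^2(\cS)\cap L^\infty(\cS)}\le C\e^2,
\]
with $C$ independent of $\e$.
\end{theorem}

\begin{remark}
Taking $f=0$, $\sigma\in[\frac89,1]$ and the solution of Theorem \ref{thm:HNS} gives \cite[Theorem 1.2]{WWZ}. The time $T$ does not have to be shortened. We do not recover the exponent $\sigma=\frac23$ of \cite{WW}.
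\end{remark}

\begin{remark}\label{rem:force}
On the walls, \eqref{eq:HNS} reduces to $\pa_y^2u^p=\pa_xp^p-f$. If $f=0$ and the pressure is periodic, the right side has mean zero in $x$, which contradicts uniform convexity. Averaging the last condition of \eqref{ass:com} in $x$ shows the same conflict with \eqref{ass:data}. Thus, read literally, the hypotheses of Theorem \ref{thm:HNS} cannot be met. A convex profile has to be driven, for instance by a mean pressure gradient $f=f(t)$ as in Poiseuille flow; compare the forced shear flows of \cite{GMM1}.

Our proof makes no use of this conflict. The force cancels in the error equations, so Theorem \ref{thm:limit} covers the convergence statement of \cite{WWZ} both as written and with a common mean pressure gradient. Its hypotheses are met by many $x$-dependent flows, such as
\[
u^p=y^2-y+\tfrac1{10}\sin x\ \pa_y\big(y^2(1-y)^2\big),\qquad p^p=0,
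\]
with $f$ defined by \eqref{eq:HNS}. Like \cite{WWZ}, this paper does not prove an existence theorem for \eqref{eq:HNS}.
\end{remark}

The proof is organized as follows. In this outline $u,v,\om$ are the $k$-th Fourier coefficients of the velocity and vorticity of the error, $k$ is large, and $\e k\le1$.

\begin{itemize}
\item {\bf Cutting off the vorticity.} We apply the hydrostatic trick, that is, division by $\pa_y^2u^p$ in the enstrophy, to $\theta\om$ instead of $\om$. Here $\theta$ vanishes on the walls and equals $1$ outside a layer of width about $k^{-3/8}$. No boundary term appears. What the cutoff misses is measured by the kinetic energy, so the basic quantity is
\[
Q=\|\theta\om\|_{L^2_y}+k^{-1/16}\|u\|_{L^2_y}.
\]

\item {\bf An elliptic estimate.} The cutoff spoils the cancellation $\Rea\int v\bar\om\,dy=0$, but only in the layer, where $v$ is small. In Section 2 we prove
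\[
\Big|\Rea\int_0^1\theta^2v\bar\om\,dy\Big|\le Ck^{7/8}Q^2,\qquad \|u\|_{L^1_y}\le CQ.
\]

\item {\bf Two energy estimates.} The error equations of Section 3 are estimated in Sections 4 and 5. Derivatives of $\theta$ are absorbed by the dissipation of the kinetic energy. The production of kinetic energy is at most $Ck\|u\|_{L^1_y}^2$, and it enters with the weight $k^{-1/8}$. Both estimates therefore lose only $k^{7/8}$, which a decreasing Gevrey radius pays for.

\item {\bf Nonlinear estimate and conclusion.} In Section 6 we show that the nonlinear term costs a factor $\e^{-27/16}$. Since the source has size $\e^2$, a continuity argument finishes the proof in Section 7.
\end{itemize}

The hydrostatic trick descends from the stability criteria of Rayleigh and Arnold; for its use and for the role of convexity in hydrostatic flows, see \cite{Bre,Gre,MW,GMV}. That Gevrey weights confine the vorticity created at a wall to a frequency-dependent layer was observed in \cite{GMV}. Weights depending on the distance to the wall and on the number of $x$-derivatives occur in \cite{GMM2}, where they compensate for degenerate concavity. The fixed weight $y(1-y)$ and combinations of velocity and vorticity estimates occur, together with correctors, in \cite{WWZ,WW}. Decreasing radii, commutator bounds such as Lemma \ref{lem:com}, and high powers of a cutoff are standard tools. The contribution of this paper is the choice of $Q$ and Lemma \ref{lem:key}, which make the correctors unnecessary.

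\smallskip

We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and inner product of $L^2(\cS)$, with $\T$ of measure one. The Fourier coefficients of $\psi$ in $x$ are $\psi_k(y)$, and $\|\psi\|_{\ell^2L^q}^2=\sum_k\|\psi_k\|_{L^q(0,1)}^2$. A symbol $m(t,k,y)$ and the operator $\psi_k\mapsto m\psi_k$ are denoted by the same letter. We may assume $\delta_0\le1$. Constants never depend on $\e$ or $t$. They do not depend on the parameter $\beta\ge1$ below until it is fixed in Corollary \ref{cor:lin}.

\section{Gevrey weights and an elliptic estimate in a strip}

\subsection{Weights and commutators}

Let $\fG$ be the set of functions $c$ on $[0,T]\times\cS$ such that
\[
\sup_{t,y}|c_k(t,y)|\le C_\rho e^{-\rho\K^\sigma}\quad\text{for every }\rho<\tau_1.
\]
Since $\K^\sigma$ is subadditive, $\fG$ is an algebra. It is stable under $\pa_x$ and $\int_0^y$. By our assumptions and the Sobolev inequality in $y$, it contains $f$, $\pa_yf$ and $\pa_y^ju^p$, $\pa_y^jv^p$ for $j\le2$. Hence $\pa_tu^p+\pa_xp^p=c$ for some $c\in\fG$. For $k\ne0$ we have $\int_0^1u^p_k\,dy=0$, so $(\pa_xp^p)_k=\int_0^1c_k\,dy$. Thus $\pa_tu^p$ and $\pa_tv^p$ belong to $\fG$ as well.

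Put $\tau(t)=\frac{\tau_1}{10}e^{-\beta t}$ and
\[
\Lambda=1+\tau(t)\K^\sigma,\qquad A=\K e^{\tau(t)\K^\sigma-\beta t},\qquad B=\K^{-1/16}\la\e k\ra,
\]
so that $\pa_tA=-\beta\Lambda A$. The cutoff is
\[
\theta(k,y)=\chi\Big(\frac{\min(y,1-y)}{\ell_k}\Big)^8,\qquad
\ell_k=\tfrac14\K^{-3/8},\qquad \chi(s)=1-(1-s)_+^3.
\]
It is $C^2$ in $y$, vanishes at $y=0,1$, equals $1$ on $[\ell_k,1-\ell_k]$, and is monotone on each of the two remaining intervals. Moreover,
\begin{equation}\label{eq:theta}
|\pa_y\theta|\le C\K^{3/8}\theta^{7/8},\qquad |\pa_y^2\theta|\le C\K^{3/4}\theta^{3/4}.
\end{equation}

Call a symbol $m$ \emph{admissible} if it is positive for $0<y<1$, even in $k\in\mathbb R$, and satisfies $|\pa_k\log m|\le4\Lambda/\K$ for $k>0$. Concavity gives $s\chi'(s)\le\chi(s)$, so
\[
|\pa_k\log\theta|\le3/\K,\qquad |\pa_k\log A|\le\Lambda/\K,\qquad |\pa_k\log B|\le2/\K.
\]
Hence $\theta A$ is admissible, and so are $\Lambda^{1/2}$, $\K^s$, $\K^sA$ and $\K^sBA$ for $|s|\le1$.

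\begin{lemma}\label{lem:com}
Let $c\in\fG$. For all admissible $m$ and $1\le q\le\infty$,
\begin{align}
\|m(c\psi)\|_{\ell^2L^q}&\le C\|m\psi\|_{\ell^2L^q},\label{eq:prod}\\
\|\Lambda^{-1/2}[m,c]\pa_x\psi\|&\le C\|\Lambda^{1/2}m\psi\|,\label{eq:com}\\
\|[\Lambda^{1/2},c]\psi\|&\le C\|\psi\|,\label{eq:com0}
\end{align}
where $C$ does not depend on $m$.
\end{lemma}

\begin{proof}
Fix $t$ and $y$. Let $j=k-l$, and let $\xi$ lie between $|k|$ and $|l|$. The function $\Lambda(\zeta)/\la\zeta\ra$ decreases on $[0,\infty)$ and $4\tau/\sigma\le\tau_1/2$, so
\[
\frac{m(\xi)}{m(l)}\le\exp\Big(4\int_0^{|j|}\frac{\Lambda(\zeta)}{\la\zeta\ra}\,d\zeta\Big)\le\gamma_j:=\la j\ra^4e^{\tau_1\la j\ra^\sigma/2}.
\]
In particular $m(k)\le\gamma_jm(l)$. From $\la l\ra\le\la j\ra\la\xi\ra$ we get $\Lambda(\xi)/\la\xi\ra\le\la j\ra\Lambda(l)/\la l\ra$ and $\Lambda(l)\le\la j\ra\Lambda(k)$. The mean value theorem then gives
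\[
|l|\,|m(k)-m(l)|\le4\la j\ra^3\gamma_j\,\Lambda(k)^{1/2}\Lambda(l)^{1/2}m(l),
\]
and also $|\Lambda(k)^{1/2}-\Lambda(l)^{1/2}|\le\tau_1|j|$. Since $\sum_j\la j\ra^3\gamma_j\sup_{t,y}|c_j|<\infty$, the three bounds follow from Young's inequality for convolutions on $\Z$.
\end{proof}

\subsection{Recovering the velocity from the truncated vorticity}

\begin{lemma}\label{lem:key}
Let $w=(u,\e v)\in H^2(\cS)\cap H^1_0(\cS)$ with $\pa_xu+\pa_yv=0$. Set $\om=\pa_yu-\e^2\pa_xv$ and $Q_k=\|\theta\om_k\|_{L^2}+B\|w_k\|_{L^2}$. Then for every $k\in\Z$,
\begin{align}
\Big|\Rea\int_0^1\theta^2v_k\overline{\om_k}\,dy\Big|&\le C\K^{7/8}Q_k^2,\label{eq:key1}\\
\la\e k\ra\|u_k\|_{L^1}&\le CQ_k.\label{eq:key2}
\end{align}
\end{lemma}

\begin{proof}
For $k=0$ we have $v_k=0$ and $B=1$, so both bounds are clear. Let $k\ne0$, drop the index $k$, and put $\kappa=\e|k|$ and $\phi=\int_0^yu$. Then
\[
v=-ik\phi,\qquad \phi(0)=\phi(1)=0,\qquad \om=\phi''-\kappa^2\phi,\qquad |w|^2=|\phi'|^2+\kappa^2|\phi|^2.
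\]
Let $I=(\ell,1-\ell)$, $J=[0,1]\setminus I$ and $b=\|w\|_{L^1(J)}$. By Cauchy--Schwarz, $b\le\K^{-3/16}\|w\|_{L^2}$. Thus
\begin{equation}\label{eq:b}
\sup_J|\phi|\le b,\qquad \kappa\|\phi\|_{L^1(J)}\le b,\qquad (1+\kappa)b\le\K^{-1/8}Q.
\end{equation}
The maximum principle for $\kappa^2-\pa_y^2$, applied to $\Rea(e^{i\alpha}\phi)$ for each real $\alpha$, gives on $I$
\[
|\phi(y)|\le b\big(e^{-\kappa(y-\ell)}+e^{-\kappa(1-\ell-y)}\big)+\frac1{2\kappa}\int_Ie^{-\kappa|y-y'|}|\om(y')|\,dy'.
\]
Integrating over $I$ and using \eqref{eq:b} and $u'=\om+\kappa^2\phi$, we find
\begin{equation}\label{eq:L1}
\kappa^2\|\phi\|_{L^1(0,1)}\le3\kappa b+\|\om\|_{L^1(I)}\le4Q,\qquad \|\theta u'\|_{L^1(0,1)}\le5Q.
\end{equation}
If $y\in[0,1]$ and $y'\in I$, then $\theta\ge\theta(y)$ between $y$ and $y'$, so $\theta(y)|u(y)-u(y')|\le5Q$. We average in $y'$. Since $|I|\ge\frac12$ and $|\int_Iu|=|\int_Ju|\le b\le Q$, we obtain
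\begin{equation}\label{eq:sup}
\|\theta u\|_{L^\infty}\le7Q.
\end{equation}

Now integrate by parts:
\[
\int_0^1\theta^2v\bar\om\,dy=ik\int_0^1\theta^2|w|^2\,dy+2ik\int_J\theta'\phi\,\theta\bar u\,dy.
\]
The first term is purely imaginary. As $\|\theta'\|_{L^1}=2$, the second has modulus at most $28|k|bQ\le28\K^{7/8}Q^2$. This proves \eqref{eq:key1}.

By \eqref{eq:b} and \eqref{eq:sup}, $\|u\|_{L^1}\le b+7Q\le8Q$, which gives \eqref{eq:key2} for $\kappa\le1$. For $\kappa\ge1$, we use $\kappa\|u\|_{L^1(J)}\le\kappa b\le Q$ and the interpolation inequality
\[
\kappa\|\phi'\|_{L^1(I)}\le C\big(\|\phi''\|_{L^1(I)}+\kappa^2\|\phi\|_{L^1(I)}\big),
\]
whose right side is at most $CQ$ by \eqref{eq:L1}.
\end{proof}

\section{The error equations}

From now on
\[
u=u^\e-u^p,\qquad v=v^\e-v^p,\qquad w=(u,\e v),\qquad w^p=(u^p,\e v^p),
\]
and $\nae=(\e\pa_x,\pa_y)$. Divide the second equation of \eqref{eq:ANS} by $\e$. The flow $w^p$ solves the resulting system up to the residual $(-\e^2\pa_x^2u^p,\e S)$, where $S=(\pa_t-\Delta_\e+u^p\pa_x+v^p\pa_y)v^p$. This residual is of order $\e^2$ modulo a gradient:
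\[
(-\e^2\pa_x^2u^p,\e S)=\nae\Big(\e\int_0^yS\Big)-\e^2(R,0),\qquad R=\pa_x^2u^p+\int_0^y\pa_xS.
\]
Here $R\in\fG$ uniformly in $\e$, so $\|AR\|\le C$. Therefore \eqref{eq:ANS} is equivalent to
\begin{equation}\label{eq:w}
\left\{
\begin{aligned}
&(\pa_t-\Delta_\e)w+Lw+\nae\pi=F,\\
&\nae\cdot w=0,\qquad w|_{y=0,1}=0,\qquad w|_{t=0}=0,
\end{aligned}
\right.
\end{equation}
with a periodic pressure $\pi$ and
\[
Lw=(u^p\pa_x+v^p\pa_y)w+(u\pa_x+v\pa_y)w^p,\qquad F=\e^2(R,0)-\e^{-1}w\cdot\nae w.
\]

Let $\curl F=\pa_yF_1-\e\pa_xF_2$, and set
\[
\om=\curl w,\qquad \Omega=\curl w^p,\qquad a=\pa_y^2u^p\ge\delta_0.
\]
We have $\curl Lw=(u^p\pa_x+v^p\pa_y)\om+(u\pa_x+v\pa_y)\Omega$ and $\pa_y\Omega=a+\e^2\pa_x^2u^p$. Hence
\begin{equation}\label{eq:om}
(\pa_t-\Delta_\e)\om+u^p\pa_x\om+av=\curl\widetilde F-r,
\end{equation}
where
\[
\widetilde F=F-(v^p\om,0),\qquad r=\om\,\pa_xu^p+w\cdot(\pa_x\Omega,\e\pa_x^2u^p).
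\]

In Sections 4--6, $w$ is a solution of \eqref{eq:w} on some $[0,T']\subset[0,T]$ with
\begin{equation}\label{eq:reg}
Aw\in L^\infty_tH^1_0\cap L^2_tH^2,\qquad A\pa_tw\in L^2_tL^2.
\end{equation}
Such a solution is constructed in Section 7. We estimate the unknowns
\[
g=\theta A\om,\qquad h=g/a,\qquad z=BAw,
\]
all of which vanish on the walls, by means of
\begin{align*}
E&=\|\sqrt a\,h\|^2+\|z\|^2,&\cD&=\|\nae(h,z)\|^2,\\
G&=\|\Lambda^{1/2}(h,z)\|^2,&H&=\|\D^{7/16}(h,z)\|^2.
\end{align*}
Note that $AQ_k=\|g_k\|_{L^2}+\|z_k\|_{L^2}$. By \eqref{eq:prod} applied to $g=ah$, and since $B\ge\K^{-1/16}$,
\begin{equation}\label{eq:basic}
\begin{gathered}
\|\Lambda^{1/2}(g,z)\|^2\le CG,\qquad \|\D^{7/16}(g,z)\|^2+\|Aw\|^2\le CH,\\
\|\D^{-1/16}A\om\|^2\le2\cD.
\end{gathered}
\end{equation}

\section{Energy estimate for the truncated vorticity}

\begin{proposition}\label{prop:om}
For every $\delta>0$,
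\[
\frac12\frac d{dt}\|\sqrt a\,h\|^2+\frac{\beta\delta_0}2\|\Lambda^{1/2}h\|^2+\delta_0\|\nae h\|^2
\le CG+\delta\cD+C_\delta\big(\beta H+\|AF\|^2\big).
\]
\end{proposition}

\begin{proof}
Differentiating \eqref{eq:HNS} twice in $y$ gives
\[
\pa_ta=\pa_y(\pa_ya+c_*),\qquad c_*=\pa_yf-u^p\pa_x\pa_yu^p-v^pa\in\fG.
\]
Since $h$ vanishes on the walls,
\begin{align*}
\frac12\frac d{dt}\int_\cS\frac{g^2}a&=\la\pa_tg,h\ra+\int_\cS(\pa_ya+c_*)\,h\,\pa_yh,\\
-\la\Delta_\e g,h\ra&=\|\sqrt a\,\nae h\|^2+\int_\cS h\,(\pa_ya\,\pa_yh+\e^2\pa_xa\,\pa_xh).
\end{align*}
All terms make sense: $g\in L^2_tH^1_0$ and $\pa_tg\in L^2_tH^{-1}$ by \eqref{eq:reg}, while $a\in\fG$ and $\pa_ya$ is bounded in $H^1_xL^2_y\subset L^\infty_xL^2_y$ by \eqref{ass:up}. The first identity is justified by mollifying $g$ and $a$ in time. Next,
\[
(\pa_t-\Delta_\e)g+\beta\Lambda g=\theta A(\pa_t-\Delta_\e)\om-2\pa_y\big((\pa_y\theta)A\om\big)+(\pa_y^2\theta)A\om.
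\]
We combine these three identities with \eqref{eq:om}. The terms containing $\pa_ya$ cancel, and
\[
\frac12\frac d{dt}\|\sqrt a\,h\|^2+\beta\la\Lambda g,h\ra+\|\sqrt a\,\nae h\|^2=T^1+\dots+T^5,
\]
where
\begin{align*}
T^1&=-\la\theta A(u^p\pa_x\om),h\ra,\qquad T^2=-\la\theta A(av),h\ra,\\
T^3&=2\la(\pa_y\theta)A\om,\pa_yh\ra+\la(\pa_y^2\theta)A\om,h\ra,\qquad T^4=\la\theta A\curl\widetilde F,h\ra,\\
T^5&=\la c_*\pa_yh-\e^2\pa_xa\,\pa_xh-\theta Ar,h\ra.
\end{align*}
On the left side, \eqref{eq:com0} gives
\[
\la\Lambda g,h\ra=\la\Lambda^{1/2}(ah),\Lambda^{1/2}h\ra\ge\frac{\delta_0}2\|\Lambda^{1/2}h\|^2-CH.
\]
On the right side, we use \eqref{eq:basic} without further mention.

\smallskip
\noindent\underline{Estimate of $T^1$.} Integration by parts in $x$ and \eqref{eq:com} give
\[
T^1=-\la[\theta A,u^p]\pa_x\om,h\ra+\frac12\int_\cS(a\,\pa_xu^p-u^p\pa_xa)h^2\le CG.
\]

\noindent\underline{Estimate of $T^2$.} With $\phi=\int_0^yu$ we have $v=-\pa_x\phi$, so
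\[
T^2=-\la\theta Av,\theta A\om\ra+\la[\theta A,a]\pa_x\phi,h\ra.
\]
By \eqref{eq:key1}, the first term is at most $C\sum_k\K^{7/8}A^2Q_k^2\le CH$. By \eqref{eq:com}, the second is at most $C\|\Lambda^{1/2}A\phi\|G^{1/2}$. This is bounded by $CG$, because $\|\phi_k\|_{L^2}\le\|u_k\|_{L^1}\le CQ_k$ by \eqref{eq:key2}.

\smallskip
\noindent\underline{Estimate of $T^3$.} We rewrite \eqref{eq:theta} as
\begin{align*}
|\pa_y\theta|&\le C\big(\K^{7/16}\theta\big)^{7/8}\big(\K^{-1/16}\big)^{1/8},\\
\K^{-7/16}|\pa_y^2\theta|&\le C\big(\K^{7/16}\theta\big)^{3/4}\big(\K^{-1/16}\big)^{1/4}.
\end{align*}
H\"older's inequality in $(k,y)$ yields
\[
\|(\pa_y\theta)A\om\|\le CH^{7/16}\cD^{1/16},\qquad \|\D^{-7/16}(\pa_y^2\theta)A\om\|\le CH^{3/8}\cD^{1/8}.
\]
Therefore $T^3\le CH^{7/16}\cD^{9/16}+CH^{7/8}\cD^{1/8}$.

\smallskip
\noindent\underline{Estimates of $T^4$ and $T^5$.} Integrating by parts and using $|\pa_y\theta|\le C\K^{-1/16}\K^{7/16}$, we get
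\[
T^4\le\|\theta A\widetilde F\|\,\cD^{1/2}+C\|\D^{-1/16}A\widetilde F\|\,H^{1/2}.
\]
By \eqref{eq:prod},
\[
\|\theta A\widetilde F\|\le\|AF\|+CH^{1/2},\qquad \|\D^{-1/16}A\widetilde F\|\le\|AF\|+C\cD^{1/2},
\]
and $\|\theta Ar\|\le CH^{1/2}$. Since $c_*$ and $\pa_xa$ are bounded, it follows that
\[
T^4+T^5\le C\big(\|AF\|+H^{1/2}\big)\big(\cD^{1/2}+H^{1/2}\big).
\]

In each bound the power of $\cD$ is less than one, so Young's inequality completes the proof.
\end{proof}

\section{Energy estimate for the velocity}

\begin{proposition}\label{prop:w}
For every $\delta>0$,
\[
\frac12\frac d{dt}\|z\|^2+\beta\|\Lambda^{1/2}z\|^2+\|\nae z\|^2\le CG+\delta\cD+C_\delta\big(H+\|AF\|^2\big).
\]
\end{proposition}

\begin{proof}
Apply $BA$ to \eqref{eq:w} and test with $z$. As $BA$ does not depend on $y$, we have $\nae\cdot z=0$ and the pressure drops out. The left side of the claimed inequality thus equals $S^1+S^2+S^3$, where
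\begin{gather*}
S^1=-\la BA(u^p\pa_xw),z\ra,\qquad S^2=-\la BA(v\,\pa_yu^p),BAu\ra,\\
S^3=\big\la BA\big(F-v^p\pa_yw-u\,\pa_xw^p-(0,\e v\,\pa_yv^p)\big),z\big\ra.
\end{gather*}

\noindent\underline{Estimate of $S^1$.} By \eqref{eq:com},
\[
S^1=-\la[BA,u^p]\pa_xw,z\ra+\frac12\int_\cS\pa_xu^p|z|^2\le CG.
\]

\noindent\underline{Estimate of $S^2$.} We use \eqref{eq:prod} with $q=\infty$, then $\|v_k\|_{L^\infty}\le|k|\|u_k\|_{L^1}$, and finally \eqref{eq:key2}:
\begin{align*}
S^2&\le C\|\D^{-1/2}BAv\|_{\ell^2L^\infty}\|\D^{1/2}BAu\|_{\ell^2L^1}\\
&\le C\sum_k\K^{7/8}A^2\la\e k\ra^2\|u_k\|_{L^1}^2\le C\sum_k\K^{7/8}A^2Q_k^2\le CH.
\end{align*}

\noindent\underline{Estimate of $S^3$.} By \eqref{eq:prod} and $\|Bz\|\le\|z\|+\|\e\pa_xz\|$,
\[
S^3\le\|AF\|\|Bz\|+C(\|\pa_yz\|+\|z\|)\|z\|\le C\big(\|AF\|+H^{1/2}\big)\big(\cD^{1/2}+H^{1/2}\big).
\]
The claim follows from Young's inequality.
\end{proof}

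\begin{corollary}\label{cor:lin}
For a suitable $\beta$, independent of $\e$, and for all $t\in[0,T']$,
\[
\int_0^t(H+\cD)\,ds\le CY(t)^2,\qquad\text{where}\quad Y(t)=\Big(\int_0^t\|AF\|^2ds\Big)^{1/2}.
\]
\end{corollary}

\begin{proof}
Adding Propositions \ref{prop:om} and \ref{prop:w} with $\delta=\delta_0/4$, we obtain
\[
E'+\beta\delta_0G+\delta_0\cD\le C_1\big(G+\beta H+\|AF\|^2\big)
\]
with $C_1$ independent of $\beta$. Fix $\beta=(C_1+2)/\delta_0$; from here on constants may depend on $\beta$. Since $\sigma>\frac78$ and $\tau(t)\ge\tau(T)>0$, we have $C_1\beta\K^{7/8}\le\Lambda+C$. Thus $C_1\beta H\le G+CE$, and
\[
E'+G+\delta_0\cD\le C\big(E+\|AF\|^2\big).
\]
As $E(0)=0$ and $H\le CG$, Gronwall's lemma gives the result.
\end{proof}

\section{The nonlinear estimate}

We need three elementary bounds. In the first two, $m$ is either $A$ or $\K$.

First, let $w$ solve the Stokes system $(\pa_t-\Delta_\e)w+\nae\pi=\Phi$, $\nae\cdot w=0$, $w|_{y=0,1}=0$. Testing the $k$-th mode with $\pa_tw_k$ gives
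\[
\frac d{dt}\|(\nae w)_k\|_{L^2}^2+\|\pa_tw_k\|_{L^2}^2\le\|\Phi_k\|_{L^2}^2.
\]
Since $m$ is nonincreasing in time, for $t_0\le t$ we get
\begin{equation}\label{eq:stokes}
\|m\nae w\|^2(t)+\int_{t_0}^t\|m\pa_tw\|^2ds\le\|m\nae w\|^2(t_0)+\int_{t_0}^t\|m\Phi\|^2ds.
\end{equation}
Second, \eqref{eq:prod} and $\|v_k\|_{L^2}\le|k|\|u_k\|_{L^2}$ give
\begin{equation}\label{eq:L}
\|mLw\|\le C\big(\|\D mw\|+\|m\pa_yw\|\big).
\end{equation}
Third, we have $\|w_l\|_{L^\infty}\le\|\pa_yw_l\|_{L^2}$ and
\[
A(k)\le e^{\beta T}\big(\la l\ra^{-1}+\la k-l\ra^{-1}\big)A(l)A(k-l).
\]
As $\sum_l\la l\ra^{-2}<\infty$, the inequalities of Young and Cauchy--Schwarz imply
\begin{equation}\label{eq:alg}
\|A(w\cdot\nae\widetilde w)\|\le C\|A\nae w\|\,\|A\nae\widetilde w\|.
\end{equation}
In particular, $Y$ is finite and continuous under \eqref{eq:reg}.

\begin{proposition}\label{prop:non}
There is $C_2$, independent of $\e$ and $T'$, such that for $t\in[0,T']$,
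\[
\sup_{[0,t]}\|A\nae w\|\le C_2\e^{-5/8}Y(t),\qquad Y(t)\le C_2\big(\e^2+\e^{-27/16}Y(t)^2\big).
\]
\end{proposition}

\begin{proof}
We have $\la\e k\ra\ge\max(1,\e\K)\ge(\e\K)^s$ for $0\le s\le1$. Taking $s=\frac1{16}$ and $s=\frac58$ gives $B\ge\e^{1/16}$ and $\K^{7/16}B\ge\e^{5/8}\K$. By Corollary \ref{cor:lin},
\[
\|A\nae w\|_{L^2(0,t;L^2)}\le C\e^{-1/16}Y(t),\qquad \|\D Aw\|_{L^2(0,t;L^2)}\le C\e^{-5/8}Y(t).
\]
The first claim now follows from \eqref{eq:stokes} with $m=A$ and $\Phi=F-Lw$, together with \eqref{eq:L}. Then the definition of $F$ and \eqref{eq:alg} give
\begin{align*}
Y(t)&\le C\e^2+C\e^{-1}\Big(\sup_{[0,t]}\|A\nae w\|\Big)\|A\nae w\|_{L^2(0,t;L^2)}\\
&\le C\e^2+C\e^{-1-\frac58-\frac1{16}}Y(t)^2.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{thm:limit}}

\begin{itemize}
\item {\bf The solution for fixed $\e$.} System \eqref{eq:ANS} is the two-dimensional Navier--Stokes system \eqref{eq:NS}, with divergence-free data in $H^1_0$ and a force in $L^2_tL^2$. By the classical theory \cite[Chapter III, \S3]{Tem}, it has a unique solution in $C([0,T];H^1_0)\cap L^2(0,T;H^2)$. Its norm is bounded uniformly for $\e$ in compact subsets of $(0,1]$.

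\item {\bf Local Gevrey regularity.} By \eqref{eq:L} and \eqref{eq:alg}, the map $w\mapsto F-Lw$ is Lipschitz on bounded sets from the norm $\|A\nae\cdot\|$ to the norm $\|A\cdot\|$, with constants depending on $\e$ but not on $t$. By \eqref{eq:stokes}, Picard iteration for the Stokes system, started at any time $t_0$, converges in the norm $\sup_t\|A\nae\cdot\|$ on an interval whose length depends only on $\e$ and on a bound for $\|A\nae w\|(t_0)$. The limit satisfies \eqref{eq:reg}, by \eqref{eq:stokes} and the $H^2$ regularity of the stationary Stokes problem. By uniqueness it is our solution. Hence \eqref{eq:reg} holds for small $T'$, and it persists as long as $\|A\nae w\|$ stays bounded.

\item {\bf Continuity argument.} Choose $\e_0\in(0,1]$ with $4C_2^2\e_0^{5/16}<1$, and let $\e\le\e_0$. By Proposition \ref{prop:non}, $Y$ cannot take the value $2C_2\e^2$. Since $Y(0)=0$, we have $Y\le2C_2\e^2$ as long as \eqref{eq:reg} holds. The same proposition then bounds $\|A\nae w\|$. So \eqref{eq:reg} holds with $T'=T$, and
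\[
Y(T)\le2C_2\e^2.
\]

\item {\bf The rate in $L^2\cap L^\infty$.} As $\tau(t)\ge\tau(T)>0$, we have $\K\le CA$ and $\K^2\le CBA$. By \eqref{eq:L} and Poincar\'e's inequality,
\[
\|\D(F-Lw)\|\le C\|AF\|+C\|\D^2\pa_yw\|\le C\big(\|AF\|+\cD^{1/2}\big).
\]
Now \eqref{eq:stokes} with $m=\K$ and Corollary \ref{cor:lin} give, for $t\le T$ and $\e\le\e_0$,
\[
\|w\|\le\|w\|_{L^\infty(\cS)}\le\sum_k\|\pa_yw_k\|_{L^2}\le C\|\D\pa_yw\|\le CY(T)\le C\e^2.
\]

\item {\bf The range $\e_0\le\e\le1$.} Here a uniform bound for $w$ in $L^\infty$ is enough. The classical bounds above and $\|w\cdot\nabla w\|\le C\|w\|_{H^1}^{3/2}\|w\|_{H^2}^{1/2}$ show that $F-Lw$ is bounded in $L^4(0,T;L^2)$. By Agmon's inequality, the Stokes semigroup maps $L^2$ to $L^\infty$ with norm at most $Ct^{-1/2}$, which lies in $L^{4/3}(0,T)$. Duhamel's formula gives the required bound. \qed
\end{itemize}

\end{document}
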